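\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{corollary}[prop]{Corollary}
\newenvironment{proof}{\noindent{\bf Proof:}}{\hfill$\Box$\bigskip}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\bph}{\bar\varphi}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}

\title{On the last stage of Ostwald ripening in the\\ Lifshitz-Slyozov-Wagner theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the LSW theory a system of $N$ particles coarsens until one particle is left. We determine its evolution for large $N$, up to and including the last extinction. For independent initial volumes with a law in the Weibull or Gumbel class, the size distribution is asymptotically self-similar throughout the range $1\ll t\ll N$. At times of order $N$, the rescaled volumes and extinction times of the last particles converge to a random limit, which depends on the initial law only through its extreme value index. These results rest on a well-posedness theory for solutions that start from infinitely many infinitesimal particles. The appropriate initial datum is the list of volumes modulo affine maps. For lists that behave like a power or a logarithm we prove existence, uniqueness and continuous dependence.
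\end{abstract}

\section{Introduction}

Ostwald ripening is the growth of the large particles of a dispersed phase at the expense of the small ones. In the mean-field theory of Lifshitz and Slyozov \cite{LS} and Wagner \cite{Wa}, the particle volumes $v_1\ge\dots\ge v_N$ obey, in suitable units,
\begin{equation}
\frac{dv}{dt}=\theta(t)\,v^{1/3}-1 .
\label{ode}
\end{equation}
A particle is removed when its volume reaches zero, and the mean field $\theta$ is such that the total volume is conserved.

Niethammer and Pego \cite{NP} showed that the initial value problem is well posed for every size distribution of compact support, and later for every distribution of finite mean \cite{NP3}. Their estimates justify the limit $N\to\infty$ on bounded time intervals. The predictions of the theory, however, concern large times. There is a family of self-similar solutions, and a solution of compact support can approach the one that vanishes to order $p<\infty$ only if its initial distribution varies regularly with exponent $p$ at the end of the support \cite{NP2}. Convergence was proved by Carr and Penrose \cite{CP} for a simplified model, and by Niethammer and Vel\'azquez \cite{NV1,NV2} for small $p$ or for data close to a self-similar solution. Conlon and Dabkowski \cite{CD} proved it for all finite $p$, assuming a continuous density and a condition of von Mises type.

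All these results take $N\to\infty$ first. They say little about a finite system at late times, since the long-time behavior is governed by the largest particles, and it is there that a finite sample is furthest from its law. Finite-size effects are prominent in simulations \cite{OG}, but we know of no rigorous account of them. This paper answers two questions. For how long does a system of $N$ particles obey the LSW law? And how does the ripening end?

We use the formulation of \cite{NP}. A {\it volume ordering} is a decreasing, right continuous, integrable function $v\colon(0,\infty)\to[0,\infty)$ of the rank $x$ that vanishes for large $x$. (Monotonicity is not strict unless we say so.) A finite system corresponds to $v(x)=v_j$ for $j-1\le x<j$. A {\it characteristic} is a continuous function that solves \eqref{ode} while it is positive, and stays zero once it has vanished. A {\it solution} is a family of volume orderings $v(t,\cdot)$ with constant total volume $\int v\,dx$, together with a locally bounded $\theta$, such that each $v(\cdot,x)$ is a characteristic. We count particles by
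\[
n(t,w)=|\{x\mid v(t,x)>w\}|,\qquad n(t)=n(t,0).
\]
Conservation of volume gives $\theta=n\big/\int v^{1/3}dx$ for almost every $t$. If $v$ is a solution, so is $\lambda v(t/\lambda,\mu x)$ for all $\lambda,\mu>0$. From \cite[Theorem 1.1]{NP} we take the fact that every bounded volume ordering is the initial value of a unique global solution.

We index the self-similar solutions by $\xi=1/p\in[0,\infty)$. Put $\kappa_*=2+3\xi$ and
\[
\Psi_\xi(u)=\exp\left(-\int_0^{u^{1/3}}\frac{3r^2\,dr}{(1-r)(\kappa_*-r-r^2)}\right),\qquad
c_\xi=\kappa_*\Big/\int_0^1\Psi_\xi(u)\,du,
\]
with $\Psi_\xi=0$ for $u\ge1$. The self-similar solution $v^*$ of volume 1 is given by $n(t,w)=(c_\xi/t)\Psi_\xi(\kappa_*w/t)$. The case $\xi=0$ is the classical one of \cite{LS}.

Seen from the time scale of its last extinctions, a large system starts from infinitely many particles of volume zero. The initial condition can then no longer prescribe the volumes, but it can prescribe the ratios of their differences. We say that volume orderings $v^i$ {\it converge in shape} to a function $Y$ if there are $b_i\in\R$ and $A_i>0$ such that
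\[
(v^i-b_i)/A_i\to Y\quad\mbox{in $L^1(0,K)$, for every $K<\infty$.}
\]
For finite systems, and a limit whose first two values differ, this just means that each gap ratio $(v_j-v_{j+1})/(v_1-v_2)$ converges to that of $Y$. A solution on $(0,\infty)$ {\it starts from} $Y$ if $v(t,\cdot)$ converges in shape to $Y$ as $t\to0$. Let
\[
G(\ph)=\frac{1-\ph^\xi}{\xi}\quad(\xi>0),\qquad G(\ph)=-\log\ph\quad(\xi=0).
\]
We call $Y$ a {\it regular shape} of index $\xi$ if $Y=G\circ\gamma$, where $\gamma$ is increasing and right continuous on $(0,\infty)$, and
\[
\lim_{x\to\infty}\gamma(x)/x=1,\qquad \inf_{x>0}\gamma(x)/x>0 .
\]
Step functions $\gamma$ are allowed, and describe individual particles.

The first two theorems state that this singular initial value problem is well posed.

\begin{theorem}\label{T.eu}
(Existence and uniqueness)
For every regular shape $Y$ there is exactly one solution $v^Y$ on $(0,\infty)$ that has volume 1 and starts from $Y$. It satisfies
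\[
t\,n^Y(t,ut/\kappa_*)\to c_\xi\Psi_\xi(u)\quad\mbox{as $t\to0$, uniformly in $u\ge0$.}
\]
For $Y=G$ it is the self-similar solution $v^*$.
\end{theorem}

\begin{theorem}\label{T.cont}
(Continuous dependence on the shape)
Let $v^i$ be solutions of volume 1 on $[0,\infty)$ whose initial data converge in shape to a regular $Y$. Then there are times $s_i\ge0$ such that
\[
v^i(s_i+t,\cdot)\to v^Y(t,\cdot)\quad\mbox{in $L^1(0,\infty)$},
\]
locally uniformly in $t>0$. Also $n^i(s_i+t)\to n^Y(t)$ wherever $n^Y$ is continuous.
\end{theorem}

Theorem \ref{T.cont} has no smallness assumption, and no assumption at all on the bulk of the particles. These may carry almost all the volume and control the mean field for a long time. Their only lasting effect is the delay $s_i$. Apart from this delay, the end of the ripening is determined by the total volume and the initial gap ratios of the largest particles.

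Now let the $N$ initial volumes be independent, with a common law $\nu$ on $(0,\infty)$. Let $v_0$ be the volume ordering of $\nu$, so that $\nu$ is the image under $v_0$ of Lebesgue measure on $(0,1)$, and $v_0=0$ on $[1,\infty)$. We assume that for some $\xi\ge0$ and some positive function $A$,
\begin{equation}
\lim_{\lambda\to0}\frac{v_0(\lambda x)-v_0(\lambda)}{A(\lambda)}=G(x)\quad\mbox{for all $x>0$.}
\label{tail}
\end{equation}
This says that $\nu$ lies in the domain of attraction of the extreme value law of index $-\xi$ \cite[Chapter 1]{HF}. For $\xi>0$ it is the condition of regular variation mentioned above; a uniform law has $\xi=1$. The case $\xi=0$ includes exponential, gamma and lognormal laws, and laws with Gaussian tails. The mean $m$ of $\nu$ is then finite.

Let $\Gamma_1<\Gamma_2<\dots$ be the points of a Poisson process of unit rate on $(0,\infty)$. The step function with values $G(\Gamma_j)$ is almost surely a regular shape. We write $w_1(t)>w_2(t)\ge\dots$ for the solution that starts from it, and $T_k$ for the extinction time of $w_k$. The law of this process depends only on $\xi$.

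\begin{theorem}\label{T.rand}
(Finite-size scaling)
Assume \eqref{tail}. Let $v^N_1\ge\dots\ge v^N_N$ be the solution with $N$ independent initial volumes of law $\nu$, and let $T^N_k$ be the extinction time of $v^N_k$.
\begin{itemize}
\item[(a)] If $L_N\to\infty$, then in probability
\[
\sup_{L_N\le t\le N/L_N}\ \sup_{u\ge0}\
\left|\frac{t}{mN}\,n^N(t,ut/\kappa_*)-c_\xi\Psi_\xi(u)\right|\to0 .
\]
\item[(b)] Jointly in law,
\[
\left(\frac{v^N_j(mNt)}{mN}\right)_{j\ge1}\to(w_j(t))_{j\ge1},\qquad
\frac{T^N_k}{mN}\to T_k\quad(k\ge2).
\]
The first limit is taken in $\ell^1$, locally uniformly in $t>0$.
\item[(c)] Almost surely $\infty>T_2>T_3>\dots>0$, and
\[
kT_k=c_\xi+O\left(\sqrt{\log\log k/k}\right)\quad\mbox{as $k\to\infty$.}
\]
The lifetime $T_2$ is not deterministic: for some $c>0$ we have $\mathbb{P}(T_2>t)\ge ce^{-2t/3}$ for all $t\ge0$.
\end{itemize}
\end{theorem}

Thus the LSW law holds for as long as the number of survivors tends to infinity, however slowly. After that the system follows a universal random process, whose randomness comes from the extreme order statistics of the initial sample. We do not treat laws with power tails, and we leave open whether uniqueness holds for shapes that are not regular.

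The proof has two parts. In section 2 we show that the flow of \eqref{ode} is nearly affine on the largest particles as long as many smaller ones remain, whatever the mean field does. This gives compactness. It is the Koebe principle of one-dimensional dynamics \cite{MS}. Schwarzian derivatives were brought into LSW theory by Vel\'azquez \cite{Ve}, and the convexity properties of the flow are used in \cite{Co,CN}. In section 3 we reduce the problem to a scalar equation with infinite memory, using variables from \cite{NP2,CN}; compare also \cite{CD}. This equation obeys a maximum principle, and so does its linearization. The discreteness of the particles is a perturbation that is small as $t\to0$, and uniqueness follows. In section 4 we show that the delays $s_i$ are negligible for random data. Theorem \ref{T.eu} is in the spirit of the classification of coalescents that start from dust \cite{AP}, but here no exact solution formula is available.

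\section{A priori estimates and compactness}

Throughout, $Y=G\circ\gamma$ is a regular shape. The letters $c$ and $C$ denote positive constants, and $f\asymp g$ means $cg\le f\le Cg$. We begin with a bound on extinction times, whose proof follows \cite[Proposition 3.1]{NP2}.

\begin{lemma}\label{L.ext}
Let $v$ be a solution of volume 1 on $[0,\infty)$, and suppose $\delta=v(0,x_1)-v(0,x_2)>0$. Then $v(t,x_2)=0$ for $t>(3/x_1)\log(1/(x_1\delta))$.
\end{lemma}

\begin{proof}
We have $v(t,x_1)\le1/x_1$. While $v(t,x_2)>0$, H\"older's inequality gives $\theta\ge n^{1/3}\ge x_1^{1/3}$. So the difference $v(t,x_1)-v(t,x_2)$ is at least $\delta e^{x_1t/3}$, and it cannot exceed $1/x_1$.
\end{proof}

It will be useful to follow all characteristics, whether or not they carry particles. A {\it chart} is a continuous function $F(t,y)\ge0$, $y\in\R$, with the following properties. Each $F(\cdot,y)$ is a characteristic. There is a continuous, strictly increasing function $d(t)$ such that $F(t,y)>0$ exactly when $y>d(t)$. On this half-line $F(t,\cdot)$ is $C^1$, and
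\begin{equation}
F_y>0,\qquad F_y\mbox{ is decreasing in $y$},\qquad (y-d)^2F_y\mbox{ is increasing in $y$}.
\label{koebe}
\end{equation}
From \eqref{ode}, every chart satisfies
\begin{equation}
\partial_t\log F_y=\tfrac13\theta F^{-2/3}.
\label{stretch}
\end{equation}

\begin{lemma}\label{L.chart}
Let $\theta\ge0$ be locally bounded on $[0,\infty)$, and let $A>0$, $b\in\R$. The characteristics with initial values $F(0,y)=(b+Ay)_+$ form a chart.
\end{lemma}

\begin{proof}
Near $v=0$ the velocity in \eqref{ode} is close to $-1$, and the distance between two positive characteristics increases. Hence each $t>0$ is the extinction time of exactly one characteristic, $y=d(t)$, and each point $(t,v)$ with $v>0$ lies on exactly one. This gives the assertions about $d$ and the continuity of $F$. For $y>d(t)$, the Schwarzian derivative of $F(t,\cdot)$ is
\[
SF=\frac{10}{27}\int_0^t\theta F^{-8/3}F_y^2\,ds\ge0 .
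\]
Since $(F_y^{-1/2})_{yy}=-\frac12(SF)F_y^{-1/2}$, the function $F_y^{-1/2}$ is positive and concave on $(d,\infty)$. So it is increasing, and its ratio to $y-d$ is decreasing.
\end{proof}

Given a chart, as long as $d(t)<G(0^+)$ we define $\bph$, $\ell$ and $P$ by
\[
G(\bph(t))=d(t),\qquad \ell=\bph^{\,\xi},\qquad P(t,\eta)=\bph\,F(t,d+\ell\eta).
\]
These scales are suggested by the identity $G(\ph z)=G(\ph)+\ph^\xi G(z)$.

Let $v^i$ be as in Theorem \ref{T.cont}, and write $v^i(0,\cdot)=b_i+A_iY_i$ with $Y_i\to Y$. Lemma \ref{L.chart} provides charts with $v^i(t,x)=F^i(t,Y_i(x))$. Since $Y_i\ge-b_i/A_i$ and $Y$ is unbounded below, $d_i(0)=-b_i/A_i\to-\infty$.

\begin{lemma}\label{L.bounds}
Let $K>\ph_0>\gamma(0^+)$. For all large $i$, the chart $F^i$ satisfies
\begin{equation}
\theta\asymp\bph^{\,1/3},\qquad P_\eta(t,\eta)\asymp1\quad(0<\eta\le1),\qquad \frac{d}{dt}\frac1\bph\asymp1
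\label{bounds}
\end{equation}
while $\ph_0\le\bph(t)\le K$. The constants depend only on $Y$ and $\ph_0$.
\end{lemma}

\begin{proof}
For $\ph\ge\ph_0$ consider the decreasing function
\[
z\mapsto\frac{Y(\ph z)-G(\ph)}{\ph^\xi}=G\left(\frac{\gamma(\ph z)}{\ph}\right).
\]
We have $cx\le\gamma(x)\le\gamma_1+Cx$ with some $\gamma_1<\ph_0$. So this function is at most $G(cz)$, and it is at least $c$ on some fixed interval $(0,c)$. Let $\eta_i(\ph,z)$ be the positive part of the same expression with $Y_i$ in place of $Y$. By monotonicity and convergence in $L^1$, for large $i$ and all $\ph\in[\ph_0,4K]$,
\[
\eta_i\ge c\ \mbox{ for $z\le c$},\qquad \eta_i=0\ \mbox{ for $z\ge C$},\qquad \int_0^\infty\eta_i\,dz\le C.
\]
Conservation of volume reads $\int_0^\infty P(t,\eta_i(\bph,z))\,dz=1$. By concavity, $P(t,\eta)/P(t,1)$ lies between $\min(\eta,1)$ and $\max(\eta,1)$. It follows that $P(t,1)\asymp1$. Then $n\asymp\bph$ and $\int v^{1/3}dx\asymp\bph^{\,2/3}$, which gives the bounds for $\theta$.

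Next we show that $P_\eta(t,1)\asymp1$ for $\ph_0\le\bph\le2K$. The upper bound follows from concavity. Fix $t$, and let $\bph$, $\ell$ denote values at time $t$. Let $t'<t$ be the time with $\bph(t')=2\bph$, and put
\[
y_0=d(t),\qquad y_1=y_0+\ell,\qquad F_j(s)=F(s,y_j),\qquad Q(s)=\frac{F_y(s,y_0)}{F_y(s,y_1)}.
\]
On $[t',t]$ we have $F_1\asymp1/\bph$. Since $y_0-d(t')=-G(2)\ell$, we get $Q(t')\le C$ from \eqref{koebe}. Let $t''$ be the first time in $[t',t]$ at which $F_0\le F_1/2$. On $(t',t'')$,
\[
\frac{d}{ds}\log Q=\frac\theta3\left(F_0^{-2/3}-F_1^{-2/3}\right)
\le C\bph\,\theta\left(F_1^{1/3}-F_0^{1/3}\right)=C\bph\,\frac{d}{ds}(F_1-F_0).
\]
Hence $Q(t'')\le C$, and
\[
F_y(t,y_1)\ge F_y(t'',y_1)\ge cF_y(t'',y_0)\ge c\,\frac{F_1(t'')-F_0(t'')}{\ell}\ge\frac{c}{\bph\ell}.
\]
This is the lower bound.

Now let $\bph\le K$. Using this result at time $t'$, together with \eqref{koebe}, we get $F_y(t',y)\asymp1/(\bph\ell)$ for $y_0\le y\le y_1$. By \eqref{stretch}, $\log F_y(s,y_1)$ grows at a rate comparable to $\bph$, so $t-t'\le C/\bph$. During $[t',t]$, a characteristic that is below a suitable level $c/\bph$ decreases with speed at least $\frac12$. Therefore $\int_{t'}^t\theta F^{-2/3}ds\le C$ for all $y>y_0$, and \eqref{stretch} yields $P_\eta\asymp1$ on $(0,1]$.

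Finally, a characteristic with a small value $\delta$ at time $t$ vanishes after a time $\delta(1+o(1))$. So $d$ has right derivative $1/F_y(t,d^+)$, and $1/\bph$ has right derivative $1/P_\eta(t,0^+)$.
\end{proof}

We say that a solution of volume 1 on $(0,\infty)$ is {\it charted over} $Y$ if $v(t,x)=F(t,Y(x))$, where $F$ is a chart that has $d(0^+)=-\infty$ and satisfies \eqref{bounds} for small $t$. In this case $\bph\asymp1/t$ for small $t$.

A charted solution starts from $Y$. Indeed, by \eqref{koebe} the quotient $(F(t,y)-F(t,0))/F_y(t,0)$ tends to $y$ locally uniformly as $t\to0$, and is at most $y$ for $y\ge0$. So dominated convergence applies.

\begin{prop}\label{P.comp}
Fix $\ph_1>\gamma(0^+)$. For large $i$ there is a time $t_i$ with $\bph_i(t_i)=\ph_1$. Every subsequence has a further subsequence along which the convergence asserted in Theorem \ref{T.cont} holds, with some solution charted over $Y$ in place of $v^Y$. Here $s_i=(t_i-t_*)_+$, where $t_*$ is the time at which $\bph=\ph_1$ in the limit. The limit function $d$ maps $(0,\infty)$ onto $(-\infty,Y(0^+))$.
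\end{prop}

\begin{proof}
Choose continuity points of $Y$ with $Y(x_1)>Y(x_2)$. By Lemma \ref{L.ext}, for large $i$ the function $d_i$ reaches $Y_i(x_2)$. So $\bph_i$ falls below a fixed $K$, and then by \eqref{bounds} it falls to any given $\ph_0>\gamma(0^+)$.

By \eqref{bounds}, the inverses of the functions $1/\bph_i(t_i+\cdot)$ are uniformly bi-Lipschitz on compact subsets of $(0,1/\gamma(0^+))$. Along a subsequence, then, $d_i(t_i+\cdot)$ converges locally uniformly to a homeomorphism $d$ from an interval $(-t_*,t^*)$ onto $(-\infty,Y(0^+))$. The constants in \eqref{bounds} do not depend on $K$, so $t_*<\infty$. Clearly $\liminf t_i\ge t_*$.

On compact subintervals the shifted mean fields are uniformly bounded. The shifted charts are uniformly Lipschitz in $y\in\R$, and locally uniformly Lipschitz in $t$. We may assume that the mean fields converge weak-$*$ and that the charts converge locally uniformly. The integral form of \eqref{ode} passes to the limit, as do \eqref{koebe} and \eqref{bounds}, so the limit $F$ is a chart.

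Put $v=F(t,Y(x))$. The uniform Lipschitz bound gives $v^i(t_i+t)\to v(t)$ in $L^1$, locally uniformly in $t$, so $v$ has volume 1. Since $n^i=|\{Y_i>d_i\}|$, the particle numbers converge whenever $|\{Y=d(t)\}|=0$, that is, wherever $n$ is continuous.

Suppose $t^*<\infty$. Every characteristic with $y<Y(0^+)$ vanishes before $t^*$, and has velocity at least $-1$. Hence $v(t,x)\le t^*-t$ for all $x$, which contradicts conservation of volume. So $t^*=\infty$, and it remains only to move the origin of time to $-t_*$.
\end{proof}

We shall need the position of the end of the support. For $\xi=0$ this requires a further argument, as $Y$ may be unbounded.

\begin{lemma}\label{L.tip}
For a charted solution, $a(t)=\lim_{\ph\to0}F(t,G(\ph))$ is a finite characteristic, and $a\asymp t$ for small $t$. If $\xi=0$, then for small $t$ and all $y\ge d(t)+1$,
\begin{equation}
F_y\asymp\frac{a}{(y-d)^2},\qquad a-F\asymp\frac{a}{y-d}.
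\label{tip}
\end{equation}
\end{lemma}

\begin{proof}
If $\xi>0$ then $a=P(t,1/\xi)/\bph\asymp t$. Let $\xi=0$, so that $\ell=1$ and $d=-\log\bph$. By \eqref{ode},
\[
F(t,y)^{2/3}\le F(s,y)^{2/3}+\frac23\int_s^t\theta .
\]
For fixed $y$ we have $F(s,y)\le Cs(1+y-d(s))\to0$ as $s\to0$. Since $\theta\le Ct^{-1/3}$, we get $a\le Ct$. So $a$ is a characteristic, and $F\asymp a\asymp t$ for $y\ge d+1$.

The lower bound for $F_y$ follows from \eqref{koebe}, and the bounds for $a-F$ follow by integration from those for $F_y$. It remains to bound $F_y$ from above. Fix $y$, and put $L(s)=y-d(s)$ and $\psi(s)=F_y(s,y)/F(s,y)$. We have $\psi\le C$ when $L\ge1$, and must show that $\psi L^2\le C$ at a time $t$ with $L(t)\ge2$.

The function $\psi/L$ tends to zero as $s\to0$, so it has a maximum on $(0,t]$. Replacing $t$ by the maximum point increases both $\psi/L$ and $L^3$. So we may assume that the maximum is attained at $t$. If $t'$ is defined by $L(t')=2L(t)$, then
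\[
\psi(s)\le2\psi(t)\quad\mbox{for $t'\le s\le t$.}
\]
Put $y_1=d(t)+1$, $F_1=F(s,y_1)$ and $F_2=F(s,y)$, so that $F_1\asymp F_2$. Define
\[
\delta=1-\frac{F_1}{F_2},\qquad B=\frac\delta\psi=\frac{F_2-F_1}{F_y(s,y)},\qquad
Q=\frac{F_y(s,y_1)F_y(s,y)(y-y_1)^2}{(F_2-F_1)^2}.
\]
Let $f(v)=v^{1/3}$, and let $[f]$ be its difference quotient between $F_1$ and $F_2$. By Taylor's theorem,
\begin{align*}
\frac{d}{ds}\log B&=\theta\,([f]-f'(F_2))\ge c\,\theta F_2^{-2/3}\delta,\\
\frac{d}{ds}\log Q&=\theta\,(f'(F_1)+f'(F_2)-2[f])\le C\theta F_2^{-2/3}\delta^2 .
\end{align*}
Thus $B$ increases, and $(\log Q)'\le C\psi B'\le2C\psi(t)B'$. By \eqref{koebe}, $Q(t')\le4$. Since $\psi(t)B(t)\le1$, we conclude that $Q(t)\le C$. At time $t$ we have $F_y(t,y_1)\asymp a$ and $F_2-F_1\le a$. Therefore $F_y(t,y)(L-1)^2\le Ca$.
\end{proof}

\section{Uniqueness and well-posedness}

In this section we show that only one solution is charted over $Y$. We consider such a solution for small $t$, and introduce
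\[
\tau=\log a(t),\qquad \kappa=1/a'(t),\qquad r=(v/a)^{1/3},\qquad X=\int_0^r\frac{3s^2\,ds}{1-s}.
\]
We regard $r$ as a function of $X$. Note that $r^3\sim X$ as $X\to0$, and that $X+3\log(1-r)$ has a finite limit as $X\to\infty$.

If $\langle r\rangle$ is the mean of $r$ over the existing particles, then $\theta a^{1/3}=1/\langle r\rangle$. Hence
\begin{equation}
\kappa=\langle r\rangle/(1-\langle r\rangle).
\label{kappa}
\end{equation}
By \eqref{bounds} and $\gamma(x)/x\to1$, a fixed fraction of the particles has $r\ge c$, and a fixed fraction has $r\le\frac12$. So $\kappa\asymp1$ on some interval $-\infty<\tau\le\tau_0$. The characteristics satisfy
\[
\frac{dX}{d\tau}=\beta(X)-\kappa(\tau),\qquad \beta=r+r^2 .
\]

Let $\ph(\tau,X)$ be the label of the characteristic through $(\tau,X)$, defined by $ar^3=F(t,G(\ph))$. Then $\ph(\tau,0)=\bph$. We put
\[
h=-\partial_X\log\ph=\frac{a(1-r)}{\ph^\xi F_y},\qquad h_*=\frac1{\kappa_*-\beta},\qquad W=\log\frac h{h_*}.
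\]
The function
\[
g=(\log h_*)'=\frac{\beta'}{\kappa_*-\beta}=\frac{1+2r}{3r^2}\left(2+r+\frac{3\xi}{1-r}\right)^{-1}
\]
has negative derivative. Its limit at infinity is $g_\infty=\frac13$ if $\xi=0$, and $g_\infty=0$ if $\xi>0$. We also set
\[
q=(g-g_\infty)(\kappa_*-\beta),\qquad \Theta(X)=\int_X^\infty(g-g_\infty).
\]
The function $\Theta$ is bounded. For $X\le1$ we have $q+X|q'|\le CX^{-2/3}$. For $X\ge1$, the sum $q+|q'|$ is at most $Ce^{-X/3}$ if $\xi>0$, and at most $Ce^{-2X/3}$ if $\xi=0$. Finally, let $\cU_*=\int_0^1\Psi_\xi\,du$.

\begin{lemma}\label{L.rep}
There is a bounded function $E$ on $(-\infty,\tau_0]$ such that $E'=\kappa-\kappa_*$ and
\begin{equation}
W(\tau,X)=g_\infty E(\tau)+\Theta(X)-\int_0^\infty q(X_\sigma)\,d\sigma .
\label{rep}
\end{equation}
Here $X_\sigma$ is the position at time $\tau-\sigma$ of the characteristic through $(\tau,X)$. If $\xi>0$, then in addition
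\begin{equation}
\log(a\bph\,\cU_*)=-\frac{E}{3\xi}+\int_0^\infty(h-h_*)\,dX.
\label{norm}
\end{equation}
\end{lemma}

\begin{proof}
Along a characteristic, $\log h$ has derivative $-\beta'$. So for any primitive $E$ of $\kappa-\kappa_*$ we have $dW/d\tau=gE'$, and
\begin{equation}
\frac{d}{d\tau}\left(W-g_\infty E-\Theta(X)\right)=-q(X).
\label{along}
\end{equation}

Let $\xi>0$, and put $\Lambda=F_y(t,1/\xi)$. By \eqref{stretch}, $d\log\Lambda/d\tau=(\kappa+1)/3$. By \eqref{koebe} and \eqref{bounds}, $\Lambda\asymp a^{1+\xi}$. So we may take $E=3\log(\Lambda/a^{1+\xi})+\mbox{const}$, which is bounded. By \eqref{koebe},
\[
F_y(t,G(\ph))\sim\Lambda,\qquad 1-r\sim\frac{\Lambda\ph^\xi}{3\xi a}\to0,
\]
both as $\tau\to-\infty$ with $\ph$ fixed, and as $\ph\to0$ with $\tau$ fixed. In the first limit $h\to1/(3\xi)=h_*(\infty)$, so $W\to0$, and \eqref{along} gives \eqref{rep}. In the second limit, $\log(a\ph)+(X+E)/(3\xi)$ tends to a constant that does not depend on $\tau$. Since $\log\ph=\log\bph-\int_0^Xh$, this is \eqref{norm}, for the right choice of the constant in $E$.

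Let $\xi=0$. Follow a characteristic while $y-d\ge1$. By \eqref{tip},
\[
e^W=\frac{a(1-r)^2(2+r)}{F_y}\asymp1,\qquad q\le\frac{C}{(y-d)^2}.
\]
Since $d$ grows at a rate comparable to 1 in the time $\tau$, we get $\int q\,d\tau\le C$. Taking $y=d(\tau_0)+1$ in \eqref{along}, we see that $E$ is bounded. Also $W-E/3$ has a limit along each characteristic as $\tau\to-\infty$. This limit does not depend on $y$. Indeed, for two fixed labels, the ratio of the values of $F_y$ tends to 1 by \eqref{koebe}, and the ratio of the values of $a-F$ tends to 1 by \eqref{tip}. We choose the constant in $E$ to make the limit zero, and obtain \eqref{rep}.
\end{proof}

Formula \eqref{rep} expresses $h$ through the past of $E$. We now study this dependence for its own sake. A {\it history} is a Lipschitz function $\zeta$ on $(-\infty,0]$ with $|\zeta|\le C$ and $c\le\kappa_*+\zeta'\le C$. We fix these constants so that $0$ is a history, and so is $E_\tau=E(\tau+\cdot)$ for $\tau\le\tau_0$, for the one or two solutions under consideration. We write $\|\cdot\|$ for the sup norm.

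Given a history and $X>0$, define $X_\sigma$ by
\[
\frac{dX_\sigma}{d\sigma}=\kappa_*+\zeta'(-\sigma)-\beta(X_\sigma),\qquad X_0=X.
\]
Let $W[\zeta](X)$ be the right hand side of \eqref{rep}, with $\zeta(0)$ in place of $E(\tau)$, and let $h[\zeta]=h_*e^{W[\zeta]}$. Put $\omega(X)=X^{-2/3}$ for $X\le1$, and $\omega(X)=e^{-X/3}$ for $X>1$.

\begin{lemma}\label{L.hist}
The functions $W[\zeta]$ are uniformly bounded, and $|\partial_X\log h[\zeta]|\le C(1+\omega)$. For each $X$, the value $W[\zeta](X)$ is continuous under locally uniform convergence of $\zeta$. Moreover:
\begin{itemize}
\item[(a)] If $\zeta\le\zeta(0)$, then $W[\zeta]\ge g_\infty\zeta(0)$. If $\zeta\ge\zeta(0)$, then $W[\zeta]\le g_\infty\zeta(0)$. The inequalities are strict unless $\zeta$ is constant.
\item[(b)] With $f=\zeta_1-\zeta_2$, we have $|W[\zeta_1]-W[\zeta_2]-g_\infty f(0)|\le C\omega\|f\|$.
\item[(c)] There is a kernel $k>0$ with $\int_0^\infty k(X,\sigma)\,d\sigma=g(X)-g_\infty$ such that for each $X$, as $\|\zeta_1\|+\|\zeta_2\|\to0$,
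\[
W[\zeta_1]-W[\zeta_2]=g_\infty f(0)+\int_0^\infty k(X,\sigma)(f(0)-f(-\sigma))\,d\sigma+o(\|f\|).
\]
\end{itemize}
\end{lemma}

\begin{proof}
The function $X_\sigma$ need not be monotone, but $\tilde X_\sigma=X_\sigma+\zeta(-\sigma)-\zeta(0)$ is, because
\begin{equation}
\frac{d\tilde X_\sigma}{d\sigma}=\kappa_*-\beta(X_\sigma)\ge3\xi+ce^{-\tilde X_\sigma/3}.
\label{tilde}
\end{equation}
It follows that $X_\sigma\ge X+3\xi\sigma-C$ and $e^{X_\sigma/3}\ge c(e^{X/3}+\sigma)$. Also $X_\sigma\ge c\min(1,X+\sigma)$, since $dX_\sigma/d\sigma\ge c$ when $X_\sigma$ is small.

By the bounds on $q$, we get $\int q(X_\sigma)\,d\sigma\le C$, so $W$ is bounded. We also get a function $\Omega$, independent of the history, with
\begin{equation}
\sup_{[X_\sigma,\infty)}|q'|\le\Omega(X,\sigma),\qquad \int_0^\infty\Omega(X,\sigma)\,d\sigma\le C\omega(X).
\label{dom}
\end{equation}
Since $(\log h_*+\Theta)'=g_\infty$ and $0<\partial X_\sigma/\partial X\le1$, the bound for $\partial_X\log h$ follows.

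For (a), we use \eqref{tilde} to change the variable of integration, and find
\[
W[\zeta](X)-g_\infty\zeta(0)=\int_X^\infty\left(g(\tilde X_\sigma)-g(X_\sigma)\right)d\tilde X_\sigma .
\]
As $g$ is strictly decreasing, the integrand has the sign of $\zeta(0)-\zeta(-\sigma)$.

Given two histories, let $\Delta_\sigma=X^1_\sigma-X^2_\sigma$ and $\mu_\sigma=\Delta_\sigma+f(-\sigma)$. Let $[\beta]>0$ and $[q]$ be the difference quotients between $X^1_\sigma$ and $X^2_\sigma$. Then
\begin{gather*}
\frac{d\mu_\sigma}{d\sigma}=-[\beta]\,(\mu_\sigma-f(-\sigma)),\qquad \mu_0=f(0),\\
W[\zeta_1]-W[\zeta_2]=g_\infty f(0)-\int_0^\infty[q]\,\Delta_\sigma\,d\sigma .
\end{gather*}
So $\mu_\sigma$ is an average of values of $f$ on $[-\sigma,0]$, and $|\Delta_\sigma|\le2\sup_{[-\sigma,0]}|f|$. With \eqref{dom}, this gives (b) and the continuity assertion.

It also shows that in the limit considered in (c), both curves $X^j_\sigma$ converge to the curve $X^*_\sigma$ of the zero history. By dominated convergence we may then replace $[\beta]$ and $[q]$ by $\beta'(X^*_\sigma)$ and $q'(X^*_\sigma)$, with an error $o(\|f\|)$. Along $X^*_\sigma$, with dots for $d/d\sigma$, we have
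\[
q'=h_*\dot q,\qquad (h_*\mu)^{\textstyle\cdot}=gf(-\sigma),\qquad h_*\dot q+gq=\dot g .
\]
Integrating by parts, and using $h_*q=g-g_\infty$, we obtain
\[
-\int_0^\infty q'\,(\mu_\sigma-f(-\sigma))\,d\sigma=(g(X)-g_\infty)f(0)+\int_0^\infty\dot g\,f(-\sigma)\,d\sigma.
\]
This is (c), with $k=-\dot g$.
\end{proof}

For a history $\zeta$ we define $\Psi[\zeta](X)=\exp(-\int_0^Xh[\zeta])$, and
\[
\cR=\int_0^1\Psi\,dr,\qquad \cU=\int_0^1\Psi\,d(r^3),\qquad
\cA=\frac{\cR}{1-\cR}-\kappa_*,\qquad \cB=\frac{\cU}{1-\cR}.
\]
By part (a), $W[0]=0$, so $\Psi[0]=\Psi_\xi(r^3)$ and $\cU[0]=\cU_*$. The derivative in $r$ of $(1-r)(\kappa_*-\beta)\Psi[0]$ is $-(\kappa_*+1)\Psi[0]$. Hence $\cR[0]=\kappa_*/(\kappa_*+1)$ and $\cA[0]=0$. Consequently $\cA<0$ if $W>0$ everywhere, and $\cA>0$ if $W<0$ everywhere.

Since $h\asymp h_*$, we have $c\le\cR\le1-c$ and $\cU\ge c$. By part (b),
\[
|\Psi[\zeta_1]-\Psi[\zeta_2]|\le C\|f\|\left(1+\int_0^Xh_*\right)\exp\left(-c\int_0^Xh_*\right)\le C\|f\|.
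\]
So all these functionals are Lipschitz in the sup norm. They are also continuous under locally uniform convergence. From part (c) and dominated convergence we get, as $\|\zeta_1\|+\|\zeta_2\|\to0$,
\begin{equation}
\begin{split}
&\cA[\zeta_1]-\cA[\zeta_2]=\cL f+o(\|f\|),\\
&\cL f=-k_0f(0)-\int_0^\infty k_1(\sigma)(f(0)-f(-\sigma))\,d\sigma .
\end{split}
\label{lin}
\end{equation}
Here $k_0$ and $k_1(\sigma)$ are the integrals in $X$ of $g_\infty$ and $k(X,\sigma)$ against the positive weight $(\kappa_*+1)^2h_*(X)\int_{r(X)}^1\Psi[0]\,dr$. So $k_1$ is positive and integrable, $k_0>0$ if $\xi=0$, and $k_0=0$ otherwise.

We return to the charted solution, and evaluate the functionals at $E_\tau$. The number of particles above the position $X$ is $\Pi(\ph(\tau,X))$, where
\[
\Pi(\ph)=|\{x\mid\gamma(x)<\ph\}|,\qquad \ph(\tau,X)=\bph\,\Psi[E_\tau](X).
\]
The effect of discreteness is measured by
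\[
\eps(\tau)=\sup\left\{|\Pi(\ph')-\ph'|/\ph\ \mid\ \ph\ge\bph(\tau),\ \ph'\le\ph\right\},
\]
which decreases to zero as $\tau\to-\infty$. We have $n=\Pi(\bph)$, $n\langle r\rangle=\int_0^1\Pi(\ph)\,dr$ and $a\int_0^1\Pi(\ph)\,d(r^3)=1$. Therefore
\[
\langle r\rangle=\cR+O(\eps),\qquad V:=\log(a\bph\,\cU)=O(\eps).
\]
Note that $e^V=\int_0^\infty F(t,G(\ph))\,d\ph$. Differentiating this with the help of \eqref{ode}, we find $V'=((\kappa+1)\cR-\kappa)/\cU$. Together with \eqref{kappa}, this gives the basic equation
\begin{equation}
E'=\cA[E_\tau]-\cB[E_\tau]\,V',\qquad |V|+|V'|\le C\eps .
\label{main}
\end{equation}
For $\xi>0$, relation \eqref{norm} becomes
\begin{equation}
V=-\frac{E}{3\xi}+\int_0^\infty(h[E_\tau]-h_*)\,dX+\log\frac{\cU[E_\tau]}{\cU_*}.
\label{norm2}
\end{equation}

\begin{lemma}\label{L.zero}
$E(\tau)\to0$ as $\tau\to-\infty$.
\end{lemma}

\begin{proof}
Let $\bar E$ be the upper limit, and choose $\tau_i\to-\infty$ with $E(\tau_i)\to\bar E$. A subsequence of $E(\tau_i+\cdot)$ converges locally uniformly on $\R$ to a function $\zeta$ with $\zeta\le\zeta(0)=\bar E$. By \eqref{main}, $\zeta'(s)=\cA[\zeta(s+\cdot)]$. So $\zeta$ is $C^1$, and $\cA[\zeta]=\zeta'(0)=0$. We now apply Lemma \ref{L.hist}(a). If $\xi=0$, it gives $\bar E\le0$. If $\xi>0$, it shows that $\zeta$ is constant on $(-\infty,0]$, so $h[\zeta]=h_*$. Passing to the limit in \eqref{norm2}, where the integrand is dominated by $C\omega$, we get $\bar E=0$. In the same way, the lower limit is nonnegative.
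\end{proof}

In the next lemma, each of $(E_1,V_1)$ and $(E_2,V_2)$ either belongs to a charted solution of index $\xi$, or is the pair $(0,0)$. The latter also satisfies \eqref{main} and \eqref{norm2}. We write $\|\cdot\|_\tau$ for the sup norm on $(-\infty,\tau]$.

\begin{lemma}\label{L.stab}
Let $D=E_1-E_2$ and $Z=V_1-V_2$. Then $\|D\|_\tau\le C\|Z\|_\tau$ for all sufficiently negative $\tau$.
\end{lemma}

\begin{proof}
If not, there are $\tau_i\to-\infty$ and $\delta_i>0$ with
\[
\|D\|_{\tau_i}\le\delta_i,\qquad |D(\tau_i)|/\delta_i\to1,\qquad \|Z\|_{\tau_i}/\delta_i\to0 .
\]
We may assume $D(\tau_i)>0$. Subtracting the two equations \eqref{main}, we get
\[
(D+\cB_1Z)'=\cA_1-\cA_2+\cB_1'Z-(\cB_1-\cB_2)V_2' .
\]
Here $\cB_1'$ is bounded, because both the functional $\cB$ and the function $E_1$ are Lipschitz. So the last two terms are $o(\delta_i)$ uniformly on $(-\infty,\tau_i]$. By Lemma \ref{L.zero} and \eqref{lin}, the functions $f_i(s)=(D+\cB_1Z)(\tau_i+s)/\delta_i$ satisfy
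\[
f_i'(s)=\cL f_i(s+\cdot)+o(1)\quad\mbox{uniformly for $s\le0$.}
\]
A subsequence converges locally uniformly to a $C^1$ function $f$ with $f'(s)=\cL f(s+\cdot)$ and $|f|\le1=f(0)$. The left derivative of $f$ at $0$ is nonnegative, so $\cL f\ge0$. By \eqref{lin} this forces $k_0=0$ and $f\equiv1$.

Hence $\xi>0$. By Lemma \ref{L.hist}(b) and (c), the quotient $(W_1-W_2)/\delta_i$ at time $\tau_i$ tends to zero pointwise, and is bounded by $C\omega$. Subtract the two equations \eqref{norm2} at time $\tau_i$ and divide by $\delta_i$. In the limit we get $0=-1/(3\xi)$, a contradiction.
\end{proof}

\begin{corollary}\label{C.rate}
A charted solution satisfies, as $t\to0$ and uniformly in $u\ge0$,
\[
t=a\,(\kappa_*+O(\eps)),\qquad t\,n(t,ua)=c_\xi\Psi_\xi(u)+O(\eps).
\]
\end{corollary}

\begin{proof}
Comparison with the pair $(0,0)$ gives $\|E\|_\tau\le C\eps(\tau)$. The first formula follows on integrating by parts in $t=\int_{-\infty}^\tau(\kappa_*+E'(s))e^s\,ds$. The second follows since $\Psi[E_\tau]=\Psi[0]+O(\eps)$ and $a\bph=e^V/\cU=1/\cU_*+O(\eps)$.
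\end{proof}

For a discrete system, $V'$ jumps at every extinction, and does not depend continuously on $E$. This is why Lemma \ref{L.stab} was arranged to involve only $V$. We can now close the estimate.

\begin{prop}\label{P.uniq}
Two solutions charted over the same $Y$ coincide, and so do their functions $d$.
\end{prop}

\begin{proof}
Fix a very negative $\tau$, and put $\delta=\|D\|_\tau+|Z(\tau)|$, which is small. For $j=1,2$, let $u_j(\ph)$ be the value of $r^3$ at time $\tau$ on the characteristic with label $\ph$. Thus $u_j=0$ for $\ph\ge\bph_j$. We claim that
\begin{equation}
\int_0^\infty|d(u_1-u_2)|\le C\delta .
\label{tv}
\end{equation}

By the definition of $V$, we have $|\log(\bph_1/\bph_2)|\le C\delta$. Note that $h_*\asymp1$ if $\xi>0$, and $h_*\asymp e^{X/3}$ if $\xi=0$. In both cases Lemma \ref{L.hist}(b) gives
\[
|\log\ph_1(\tau,X)-\log\ph_2(\tau,X)|\le C\delta+\int_0^X|h_1-h_2|\le C\delta\,h_*(X).
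\]
Suppose $\bph_1\le\bph_2$, and define $\hat X(X)$ by $\ph_2(\tau,\hat X)=\ph_1(\tau,X)$. Since $h_2\asymp h_*$, it follows that $|\hat X-X|\le C\delta$. Then $d\hat X/dX=h_1(X)/h_2(\hat X)\asymp1$, so $\hat X\ge cX$. At a common label,
\[
\frac{du_2}{du_1}=\frac{(1-r(\hat X))\,h_1(X)}{(1-r(X))\,h_2(\hat X)}\asymp1 .
\]
The logarithm of this ratio is at most $C\delta(1+\omega(X))$ in absolute value. This follows from Lemma \ref{L.hist} and the identity $\partial_X\log(1-r)=-1/(3r^2)$. So the labels below $\bph_1$ contribute at most $C\delta\int(1+\omega)(1-r)\,dX\le C\delta$ to \eqref{tv}. The remaining labels contribute $r(\hat X(0))^3\le C\delta$. This proves the claim.

Both solutions have volume 1, so $\int(u_1-u_2)\,d\Pi=0$. Therefore
\[
e^{V_1}-e^{V_2}=e^\tau\int_0^\infty(u_1-u_2)\,d(\ph-\Pi)=e^\tau\int_0^{\bph_2}(\Pi(\ph)-\ph)\,d(u_1-u_2).
\]
Since $e^\tau\bph_2\asymp1$, we get from \eqref{tv} that $\|Z\|_\tau\le o(1)(\|D\|_\tau+\|Z\|_\tau)$ as $\tau\to-\infty$. With Lemma \ref{L.stab}, this implies $D=Z=0$ for all sufficiently negative $\tau$.

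For such $\tau$ the two solutions have the same $t(\tau)$, $h$ and $\bph$. So the functions $F_j(t,G(\ph))$ agree for small $t$. The solutions are bounded by $a(t)$, so they agree for all $t$ by the uniqueness theorem of \cite{NP}. Then their mean fields agree, and hence so do their functions $d$.
\end{proof}

\noindent{\bf Proof of Theorems \ref{T.eu} and \ref{T.cont}:}
The volume orderings $(\min(Y,i)+i)_+$, normalized to volume 1, are bounded and converge in shape to $Y$. Applying Proposition \ref{P.comp} to the corresponding solutions, we obtain a solution $v^Y$ charted over $Y$. It starts from $Y$. By Proposition \ref{P.uniq}, neither the limit nor the time $t_*$ in Proposition \ref{P.comp} depends on the subsequence. This proves Theorem \ref{T.cont}.

Let $v$ be any solution of volume 1 that starts from $Y$. Apply Theorem \ref{T.cont} to $v(1/i+t,x)$. We get $s_i'>0$ with $v(s_i'+t)\to v^Y(t)$ for all $t>0$. If $s_i'\ge s>0$ along a subsequence, then $n^Y(t)\le n(s)$ for all $t>0$, which is false. So $s_i'\to0$, and $v=v^Y$.

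The behavior as $t\to0$ is given by Corollary \ref{C.rate}. If $Y=G$ then $\eps=0$, so $v^Y=v^*$ for small $t$, and hence for all $t$.
\hfill$\Box$

\section{Random initial data}

We now prove Theorem \ref{T.rand}. Since $v_0$ is monotone, the convergence in \eqref{tail} is locally uniform. Evaluating $v_0(\lambda/4)-v_0(\lambda/2)$ in two ways, we see that $A(\lambda/2)/A(\lambda)\to2^{-\xi}\le1$. Summing over dyadic intervals, we get for small $\lambda$
\begin{equation}
0\le v_0(\lambda x)-v_0(\lambda)\le CA(\lambda)\,x^{-1/2}\qquad(0<x\le1).
\label{potter}
\end{equation}
In particular $m<\infty$.

The numbers $\Gamma_j/\Gamma_{N+1}$, $1\le j\le N$, have the law of $N$ independent uniform variables put in increasing order. So we may realize all the systems on one probability space by
\[
v^N(0,x)=v_0(\gamma(x)/\Gamma_{N+1}),\qquad \gamma(x)=\Gamma_{\lfloor x\rfloor+1}.
\]
We fix a realization with $\Gamma_j/j\to1$, and prove that the limits in (a) and (b) hold for it. The shape $Y=G\circ\gamma$ is regular. By dominated convergence, the total volume $M_N$ satisfies $M_N/N\to m$.

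For real $k\ge1$ consider the solution of volume 1 given by
\[
v^{N,k}(t,x)=\frac{k}{M_N}\,v^N\!\left(\frac{M_Nt}{k},kx\right).
\]
We use \eqref{tail} and \eqref{potter} with $\lambda=k/\Gamma_{N+1}$, and let $N\to\infty$. They show that the initial data of $v^{N,k}$ converge in shape
\begin{itemize}
\item[(i)] to $G$, if $k\to\infty$ and $k/N\to0$;
\item[(ii)] to $Y$, if $k=1$.
\end{itemize}
In either case Theorem \ref{T.cont} applies, with some delays $s_N\ge0$.

\begin{lemma}\label{L.delay}
In both cases $s_N\to0$.
\end{lemma}

\begin{proof}
Let $T^N(k)$ be the first time at which $n^N\le k$. In case (i) the limiting particle number is $c_\xi/t$, so
\[
\frac{k}{M_N}\left(T^N(k)-T^N(2k)\right)\to\frac{c_\xi}2 .
\]
This holds along every sequence with $k\to\infty$ and $k/N\to0$. Hence there is a $K$ such that
\[
T^N(k)-T^N(2k)\le c_\xi M_N/k\quad\mbox{whenever $K\le k\le N/K$.}
\]
By \eqref{tail}, $v_0$ has continuity points $x_1<x_2<1/K$ with $v_0(x_1)>v_0(x_2)$. Applying Lemma \ref{L.ext} to $v^{N,N}$, we get $T^N(N/K)\le C$ for large $N$. Summing a geometric series, we conclude that
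\[
T^N(k)\le C+2c_\xi M_N/k\quad\mbox{for all $k\ge K$.}
\]

Now fix $L\ge K$. In both cases the limiting particle number exceeds $L$ for small $t$. So for large $N$,
\[
s_N\le\frac{k}{M_N}\,T^N(Lk)\le\frac{Ck}{M_N}+\frac{2c_\xi}{L}.
\]
We let $N\to\infty$, and then $L\to\infty$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{T.rand}:}
For (a) it suffices to consider an arbitrary sequence of times with $t_N\to\infty$ and $t_N/N\to0$. Take $k=M_N/t_N$. By Theorem \ref{T.cont} and Lemma \ref{L.delay}, $v^{N,k}(1,\cdot)\to v^*(1,\cdot)$ in $L^1$, and $n^{N,k}(1)\to c_\xi$. Hence
\[
\frac{t_N}{M_N}\,n^N(t_N,ut_N/\kappa_*)=n^{N,k}(1,u/\kappa_*)\to c_\xi\Psi_\xi(u)
\]
for every $u\ge0$. The convergence is uniform, since these functions of $u$ are monotone and the limit is continuous with compact support.

For (b), we have in the same way $v^{N,1}\to v^Y$, and $n^{N,1}\to n^Y$ at continuity points. As the particle numbers are integers, the extinction times converge. We may replace $M_N$ by $mN$, because their ratio tends to 1.

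For (c), recall from Proposition \ref{P.comp} that $d$ is a homeomorphism of $(0,\infty)$ onto $(-\infty,G(\Gamma_1))$. Since $d(T_k)=G(\Gamma_k)$, the times $T_k$ with $k\ge2$ are positive, finite and strictly decreasing. At time $T_k$ we have $n=k-1$ and $\bph=\Gamma_k$. The function $\Pi$ is now a Poisson process, so $\eps=O(\sqrt{\log\log k/k})$ by the law of the iterated logarithm. The formula for $kT_k$ follows from Corollary \ref{C.rate}.

After time $T_3$ two particles remain, with $w_1+w_2=1$. Their difference $\delta=w_1-w_2$ satisfies
\[
\frac{d\delta}{dt}=2\,\frac{(1+\delta)^{1/3}-(1-\delta)^{1/3}}{(1+\delta)^{1/3}+(1-\delta)^{1/3}}\le\frac23\delta+C\delta^3,
\]
and reaches 1 at time $T_2$. Since $F(T_3,\cdot)$ is concave on $[G(\Gamma_3),\infty)$,
\[
\delta(T_3)\le\rho:=\frac{G(\Gamma_1)-G(\Gamma_2)}{G(\Gamma_2)-G(\Gamma_3)}.
\]
Therefore $T_2\ge\frac32\log(1/\rho)-C$. As $\mathbb{P}(\rho<z)\ge cz$ for $0<z\le1$, the lower bound for $\mathbb{P}(T_2>t)$ follows.
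\hfill$\Box$

\bigskip
The proof of (a) and (b) used only that $\gamma$ defines a regular shape. It therefore applies as well to the deterministic particle approximation with initial volumes $v_0((j-\frac12)/N)$. With $\gamma(x)=x$ and $N$ in place of $\Gamma_{N+1}$, the proof of (a) shows that the continuum solution with initial ordering $v_0$ satisfies $(t/m)\,n(t,ut/\kappa_*)\to c_\xi\Psi_\xi(u)$ as $t\to\infty$. (For $\xi>0$ this was conjectured in \cite{NP2}.) So the continuum model predicts the number and the size distribution of the surviving particles with vanishing relative error for $1\ll t\ll N$. By parts (b) and (c), this range cannot be extended to all times of order $N$.

\end{document}
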